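\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\cX{\mathcal{X}}
\newcommand\cI{\mathcal{I}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\ve{\mathbf}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

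\begin{document}
\title{Chowla-type estimates for discrete logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a primitive root modulo a prime $p$, and let $\lambda$ be the Liouville function. We prove that
\[
\sum_{n<p}\lambda(n)\lambda(g^n \bmod p)=o(p),
\]
and that the smoothness of $n$ is asymptotically independent of the smoothness of $g^n \bmod p$. Both statements are unconditional and hold for all $p$ and $g$. They follow from an asymptotic formula for the correlation between a bounded multiplicative function of $g^n \bmod p$ and a product of any number of arbitrarily shifted bounded multiplicative functions of $n$. The main new input is that every such product is orthogonal to the phases $e(cg^n/p)$ with $p\nmid c$.
\end{abstract}

\maketitle

\section{Introduction}

Chowla's conjecture \cite{Chowla} predicts that the Liouville function $\lambda$ satisfies
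\[
\sum_{n\leq X}\lambda(n+a_1)\cdots\lambda(n+a_k)=o(X)
\]
for distinct integers $a_1,\dots,a_k\geq0$. With logarithmic weights, the case $k=2$ is a theorem of Tao \cite{Tao}, and the case of odd $k$ is due to Tao and Ter\"av\"ainen \cite{TT}. Quantitative versions for $k=2$ were given by Helfgott and Radziwi{\l}{\l} \cite{HR} and by Pilatte \cite{Pilatte}, and the recent preprint \cite{OpenAI} treats $k=2$ without logarithmic weights. For related work on binary correlations, see \cite{TW,Walsh,Shifted}.

The conjecture is an instance of a broader principle: two integers should factor independently unless the relation between them is multiplicative. In the works above that relation is linear, possibly up to rounding. The proofs depend on this, since a linear relation survives when both integers are multiplied by the same number.

A natural nonlinear test of the principle is the discrete logarithm. Let $g$ be a primitive root modulo a prime $p$, and write $g^n \bmod p$ for the least positive residue of $g^n$. The map $n\mapsto g^n \bmod p$ permutes $\{1,\dots,p-1\}$ and is commonly modelled by a random permutation, as in the conjectures of Holden and Moree \cite{HM}. Character sums confirm this model in various situations. Examples are the distribution of the logarithms of an arithmetic progression \cite{Cobeli}, the existence of fixed points for a suitable $g$ \cite{CZ}, and the distribution of $g^n \bmod p$ when $n$ runs over primes or smooth numbers \cite{BCFS,BFGS}. None of these results involves the full factorizations of both $n$ and $g^n \bmod p$. The simplest problem that does is to decide whether
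\begin{equation}\label{eq:problem}
\sum_{n<p}\lambda(n)\lambda(g^n \bmod p)=o(p).
\end{equation}
This is a binary problem subject to the parity obstruction, and its two factors share no dilation symmetry. To our knowledge, no nontrivial bound for the sum was known.

We prove \eqref{eq:problem} as a special case of a formula for correlations of every order. Put $N=p-1$, and let $[n]$ be the integer in $[1,N]$ congruent to $n$ modulo $N$. Let $\cM$ be the set of multiplicative functions bounded by $1$ in absolute value; these may depend on $p$. For $h\in\cM$ and a Dirichlet character $\chi$ modulo $p$, set
\[
\wh h(\chi)=\frac1N\sum_{x=1}^N h(x)\ol{\chi(x)}.
\]

\begin{theorem}[Correlations with discrete logarithms]\label{thm:main}
For every $\eps>0$ there exists $\delta\in(0,\eps]$ with the following property. Let $k\geq1$, let $p$ be a prime that is sufficiently large in terms of $k$ and $\eps$, and let $g$ be a primitive root modulo $p$. Let $a_1,\dots,a_k\in\Z$ and $f_1,\dots,f_k,h\in\cM$, and put
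\begin{equation}\label{eq:F}
F(n)=f_1([n+a_1])\cdots f_k([n+a_k]).
\end{equation}
Then
\[
\Bigg|\frac1N\sum_{n=1}^N F(n)h(g^n \bmod p)-\sum_{\chi:\ |\wh h(\chi)|\geq\delta}\wh h(\chi)\cdot\frac1N\sum_{n=1}^N F(n)\chi(g)^n\Bigg|\leq\eps.
\]
\end{theorem}

At most $\delta^{-2}$ characters occur here. They cannot be omitted, as one sees by taking $h$ to be the Legendre symbol and $F(n)=(-1)^{n-1}$. The theorem says that they are the only source of correlation. In the following two cases they can be controlled for every prime.

\begin{corollary}[Liouville and M\"obius correlations]\label{cor:liouville}
As $p\to\infty$ we have
\[
\sum_{n<p}\lambda(n)h(g^n \bmod p)=o(p),\qquad \sum_{n<p}\mu(n)h(g^n \bmod p)=o(p),
\]
uniformly in the primitive root $g$ and in $h\in\cM$. In particular, \eqref{eq:problem} holds.
\end{corollary}

Let $P^+(n)$ be the largest prime factor of $n$, and let $\rho$ be the Dickman function.

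\begin{corollary}[Smooth numbers with smooth logarithms]\label{cor:smooth}
Fix $u,v\geq1$. As $p\to\infty$ we have, uniformly in the primitive root $g$,
\[
\#\{n<p:\ P^+(n)\leq p^{1/u},\ P^+(g^n \bmod p)\leq p^{1/v}\}=(\rho(u)\rho(v)+o(1))\,p.
\]
\end{corollary}

For general $k$, the nonprincipal characters disappear once a very thin set of primes is excluded.

\begin{corollary}[Independence of all orders]\label{cor:all}
Let $k\geq1$, $\eps>0$, $X\geq2$ and $h\in\cM$. For all but $O_{k,\eps}(1)$ primes $p\in(X,2X]$, we have
\[
\Bigg|\frac1N\sum_{n=1}^N F(n)h(g^n \bmod p)-\Big(\frac1N\sum_{n=1}^N F(n)\Big)\Big(\frac1N\sum_{x=1}^N h(x)\Big)\Bigg|\leq\eps
\]
for every primitive root $g$ and every $F$ of the form \eqref{eq:F}.
\end{corollary}

The main ingredient in Theorem \ref{thm:main} is the following exponential sum estimate.

\begin{theorem}[Twisted correlations]\label{thm:twisted}
Fix $k\geq1$. As $p\to\infty$ we have
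\[
\sum_{n=1}^N f_1([n+a_1])\cdots f_k([n+a_k])\,e^{2\pi i cg^n/p}=o(p),
\]
uniformly in the primitive root $g$, the integer $c\not\equiv0\pmod p$, the shifts $a_1,\dots,a_k\in\Z$ and the functions $f_1,\dots,f_k\in\cM$.
\end{theorem}

\begin{remark*}
For $k=1$, Theorem \ref{thm:twisted} follows from Weil's bound and the criterion of K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ}. That criterion does not apply when $k\geq2$, and \eqref{eq:problem} already needs $k=2$ with shifts that may be as large as $p$. Our proof uses a compactness argument and gives no rate of decay. We also do not treat correlations with more than one factor depending on $g^n \bmod p$.
\end{remark*}

We now outline the argument. As in \cite{Tao}, we multiply the arguments of the $f_i$ by an auxiliary integer $d$. We let $d$ range over typical integers in $(D,2D]$, where $D$ is a large constant; for other uses of composite multipliers, see \cite{Pilatte,Walsh}. The products $d(n+a_i)$ have twice the usual number of prime factors below $2D$. They therefore lie in a set of small density, which is the observation behind Erd\H{o}s's multiplication table theorem \cite{Erdos}. Consequently, in a suitable finite window there are far fewer values of the $f_i$ than there are terms in the sum. On the other hand, the phases attached to these terms involve $d$th roots, and Kummer theory together with Weil's bound shows that they behave like independent random variables. A union bound over all possible values of the $f_i$ then proves Theorem \ref{thm:twisted}.

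To deduce Theorem \ref{thm:main}, we extract a small prime factor from $g^n \bmod p$ and apply the Cauchy--Schwarz inequality, as in \cite{Katai,BSZ}. Theorem \ref{thm:twisted} lets us complete the resulting sum without loss. What remains is the contribution of those characters that are biased on small primes, and we treat it by the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}.

Section \ref{sec:prelim} collects standard tools. Theorem \ref{thm:twisted} is proved in Section \ref{sec:twisted}, and the biased characters are studied in Section \ref{sec:biased}. Theorem \ref{thm:main} and its corollaries are deduced in Section \ref{sec:deduction}.

\section{Preliminaries}\label{sec:prelim}

The letter $q$ always denotes a prime. We write $e(x)=e^{2\pi ix}$ and $e_p(x)=e(x/p)$. An integer is \emph{$z$-rough} if it has no prime factor $\leq z$. We identify $\F_p^\times$ with $\{1,\dots,N\}$, and for functions $u,v$ on this group we put
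\[
\langle u,v\rangle=\E_x\,u(x)\ol{v(x)},\qquad \|u\|^2=\langle u,u\rangle,\qquad \wh u(\chi)=\langle u,\chi\rangle,
\]
where $\E_x$ is the average over $\F_p^\times$. Then $\langle u,v\rangle=\sum_\chi\wh u(\chi)\ol{\wh v(\chi)}$, and the Fourier coefficients of $x\mapsto u(bx)$ are $\chi(b)\wh u(\chi)$.

\subsection{Character sums}

\begin{lemma}[Weil]\label{lem:weil}
Let $P\in\F_p[X]$ have degree $m$ with $1\leq m<p$, and let $T$ be an interval of at most $N$ integers. Then
\[
\sum_{t\in T}e_p(P(g^t))\ll m\sqrt p\log p.
\]
\end{lemma}

\begin{proof}
For every $\chi$ we have $\sum_{x\neq0}\chi(x)e_p(P(x))\ll m\sqrt p$; see \cite[Chapter II]{Schmidt}. Now expand the indicator function of $T$ in additive characters modulo $N$.
\end{proof}

We use Bombieri's form of Bessel's inequality: for vectors $v,v_1,\dots,v_R$ in an inner product space,
\begin{equation}\label{eq:bessel}
\sum_i|(v,v_i)|^2\leq(v,v)\max_i\sum_j|(v_i,v_j)|.
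\end{equation}

\begin{lemma}[Hal\'asz--Montgomery]\label{lem:HM}
Let $\cE$ be a set of at most $p^{1/4}$ characters modulo $p$. Let $X\geq p^{4/5}$, and let $(c_n)_{n\leq X}$ be complex numbers.
\begin{enumerate}
\item We have $\sum_{\chi\in\cE}\big|\sum_{n\leq X}c_n\ol\chi(n)\big|^2\ll X\sum_n|c_n|^2$.
\item Let $2\leq z\leq p^{1/100}$. There are $O(X/\log z)$ integers $n\leq X$ that are $z$-rough. If $c_n$ is supported on these integers and $\tau_\chi\in[-\log p,\log p]$, then
\[
\sum_{\chi\in\cE}\Big|\sum_{n\leq X}c_n\ol\chi(n)n^{-i\tau_\chi}\Big|^2\ll\frac X{\log z}\sum_n|c_n|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:bessel} and the P\'olya--Vinogradov inequality.

For (2), let $\nu(n)=(\sum_{d\mid n,\,d\leq z}\beta_d)^2$ be the Selberg sieve weight \cite[Chapter 6]{IK}. Thus $|\beta_d|\leq1$, $\nu(n)=1$ for $z$-rough $n$, and $\sum_{n\leq X}\nu(n)\leq X/\log z+z^2$. This proves the first assertion. For distinct $\chi,\chi'\in\cE$, P\'olya--Vinogradov and partial summation give
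\[
\sum_{n\leq X}\nu(n)\chi(n)\ol{\chi'(n)}n^{i(\tau_\chi-\tau_{\chi'})}\ll z^2\sqrt p\,(\log p)^2\log X\ll\frac{X}{p^{1/4}\log z}.
\]
Now apply \eqref{eq:bessel} to the vectors $(\nu(n)^{1/2}\chi(n)n^{i\tau_\chi})_{n\leq X}$.
\end{proof}

\subsection{Multiplicative functions}

For the next two lemmas, see \cite[Chapters III.3 and III.4]{Tenenbaum}.

\begin{lemma}[Tur\'an--Kubilius]\label{lem:TK}
Let $\mathcal P$ be a set of primes $\leq X$, let $\omega_{\mathcal P}(n)$ be the number of $q\in\mathcal P$ dividing $n$, and let $A=\sum_{q\in\mathcal P}1/q$. Then $\sum_{n\leq X}(\omega_{\mathcal P}(n)-A)^2\ll AX$.
\end{lemma}

\begin{lemma}[Hal\'asz]\label{lem:halasz}
For every $\eta>0$ there exists $B\geq1$ such that the following holds. If $f\in\cM$ and $|\sum_{n\leq X}f(n)|\geq\eta X$, then for some $\tau\in[-B,B]$ we have
\[
\sum_{q\leq X}\frac{1-\re f(q)q^{-i\tau}}q\leq B.
\]
\end{lemma}

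\section{Twisted correlations}\label{sec:twisted}

This section is devoted to the following estimate.

\begin{proposition}[Twisted correlations on intervals]\label{prop:twisted}
Fix $k\geq1$. Let $J$ be an interval of integers, and let $a_1,\dots,a_k$ be integers such that $J$ and all the $J+a_i$ lie in $[1,N]$. Let $c\in\F_p^\times$ and $f_1,\dots,f_k\in\cM$. Then, uniformly in these data and in $g$,
\[
S:=\sum_{n\in J}f_1(n+a_1)\cdots f_k(n+a_k)e_p(cg^n)=o(p).
\]
\end{proposition}

This implies Theorem \ref{thm:twisted}, since $[1,N]$ splits into at most $k+1$ intervals on each of which all the differences $[n+a_i]-n$ are constant.

\subsection{Initial reductions}

Suppose that the proposition is false. Then there are $\eps_0>0$ and an infinite set of primes $p$, each with its own data $g,c,J,a_i,f_i$, such that $|S|\geq\eps_0p$. In particular $J$ is nonempty, so $|a_i|\leq N$.

We may assume that $|f_i(n)|=1$ for all $i$ and $n$. Indeed, each value of $f_i$ at a prime power is the expectation of a random point on the unit circle. Choose these points independently for all $i$ and all prime powers, and extend multiplicatively. Then $S$ is the expectation of the corresponding random sum, so some realization has modulus at least $|S|$. We set $f_i(n)=1$ for $n\leq0$.

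Fix a nonprincipal ultrafilter on our set of primes. For the rest of this section, ``for most $p$'' and $o(\cdot)$ refer to this ultrafilter. Let ${}^*\Z$ be the ultrapower of $\Z$, and let $\mathbb K$ be the ultraproduct of the fields $\F_p$, which is a field of characteristic zero. We regard $N$ and the $a_i$ as elements of ${}^*\Z$. The map
\[
\phi:{}^*\Z\to\mathbb K^\times,\qquad\phi(m)=g^m,
\]
is a homomorphism with kernel $N\cdot{}^*\Z$.

Let $\Lambda$ be the subgroup of ${}^*\Z$ generated by $1,a_1,\dots,a_k$. Both $\Lambda$ and $\Lambda/\Z$ are finitely generated and torsion-free, so $\Lambda$ has a basis $\ve b=(b_1,\dots,b_s)$ with $b_1=1$. Each $b_j$ is a fixed integer combination of $1,a_1,\dots,a_k$, and this combination defines an integer $b_j$ for every $p$. There are fixed vectors $\ve v_1,\dots,\ve v_k\in\Z^s$ such that, for most $p$,
\begin{equation}\label{eq:basis}
a_i=\ve v_i\cdot\ve b\quad(1\leq i\leq k),\qquad b_j\ll p\quad(1\leq j\leq s).
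\end{equation}
Implied constants in this section may depend on $k$ and on these fixed combinations.

For integers $d\geq1$ and $y$, define
\[
U_d(y)=\{\ve u\in\{0,\dots,d-1\}^s:\ d\mid y+\ve u\cdot\ve b\},\qquad n_{d,\ve u}(y)=\frac{y+\ve u\cdot\ve b}d.
\]
Since $b_1=1$, we have $|U_d(y)|=d^{s-1}$. For fixed $d$ and $y$, the set $U_d(y)$ is the same for most $p$, and we may regard $n_{d,\ve u}(y)$ for $\ve u\in U_d(y)$ as an element of ${}^*\Z$.

\subsection{Linear independence of radicals}

The following lemma is the source of randomness in the proof. The argument is classical Kummer theory; compare \cite{Kneser,Schinzel}.

\begin{lemma}\label{lem:radicals}
There exists $\eta_0>0$ such that the following holds. Let $d\geq1$ and $y$ be fixed integers with $\sum_{q\mid d}1/q\leq\eta_0$. Then $U_d(y)$ can be split into two parts, on each of which the elements $\phi(n_{d,\ve u}(y))$ are linearly independent over $\Q$.
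\end{lemma}

\begin{proof}
Let $\Gamma=\phi(\Lambda)$ and $K=\Q(\Gamma)$. The field $K$ is finitely generated, so its algebraic elements form a number field $K_0$. Let $\Gamma'$ be the group of elements of $K^\times$ having a positive power in $\Gamma$. These elements are units in the integral closure of $\Z[\Gamma]$ in $K$, and that unit group is finitely generated \cite[Chapter 2, \S7]{Lang}. Hence $[\Gamma':\Gamma]$ is finite. Define $t_0\geq0$ by $\{t\in\Z:tN\in\Lambda\}=t_0\Z$.

Choose $\eta_0$ so that $1/\eta_0$ exceeds $2$, $t_0$, $[\Gamma':\Gamma]$ and the absolute discriminant of $K_0$. Every prime factor of $d$ then exceeds these four numbers, and $\varphi(d)\geq d/2$.

Work in an algebraic closure of $\mathbb K$. Let $\mu_d$ be the group of $d$th roots of unity, and let $K_d=K(\mu_d)$. The field $K\cap\Q(\mu_d)=K_0\cap\Q(\mu_d)$ is unramified at every prime and so equals $\Q$. Thus $\Gal(K_d/K)\cong(\Z/d\Z)^\times$. Let $\sigma_2$ be the automorphism that squares the elements of $\mu_d$. Its only fixed point in $\mu_d$ is $1$. Put
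\[
M=\{m\in{}^*\Z:dm\in\Lambda\},\qquad M'=\{m\in M:\phi(m)\in K_d\}.
\]

We first describe $M'/\Lambda$. Let $m\in M'$ and $\gamma=\phi(m)$. Since $\gamma^d\in K$, the element $\zeta(m):=\sigma_2(\gamma)/\gamma$ lies in $\mu_d$, and $\beta:=\gamma/\zeta(m)$ is fixed by $\sigma_2$. For any $\sigma\in\Gal(K_d/K)$, the ratio $\sigma(\beta)/\beta$ lies in $\mu_d$. It is fixed by $\sigma_2$ because the Galois group is abelian, so it equals $1$. Hence $\beta\in K$ and $\beta^d\in\Gamma$. As $d$ is coprime to $[\Gamma':\Gamma]$, we get $\beta\in\Gamma$. Therefore
\begin{equation}\label{eq:zeta}
\phi(m)\in\zeta(m)\Gamma\qquad(m\in M').
\end{equation}

The map $\zeta:M'\to\mu_d$ is a homomorphism, and we claim that its kernel is $\Lambda$. It is clearly trivial on $\Lambda$. Conversely, if $\zeta(m)=1$, then \eqref{eq:zeta} gives $m=m'+tN$ with $m'\in\Lambda$ and $t\in{}^*\Z$. By \eqref{eq:basis} the ratio $(m-m')/N$ is bounded, so $t\in\Z$. Now $dtN\in\Lambda$, so $dt\in t_0\Z$. Hence $t\in t_0\Z$ and $m\in\Lambda$, as claimed. Thus $M'/\Lambda$ is cyclic of some order $r\mid d$, and it has a generator $m_0$ for which $\zeta_0=\zeta(m_0)$ is a primitive $r$th root of unity.

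The elements $n_{d,\ve u}(y)$ lie in one coset of $M$. They lie in distinct cosets of $\Lambda$, since $\ve b$ is a basis and the vectors $\ve u$ are distinct modulo $d$. Choose among them representatives $n_1,n_2,\dots$ for the cosets of $M'$ that occur. Each $n_{d,\ve u}(y)$ then lies in $n_j+\ell m_0+\Lambda$ for some $j$ and some $0\leq\ell<r$, and distinct $\ve u$ give distinct pairs $(j,\ell)$. By \eqref{eq:zeta},
\[
\phi(n_{d,\ve u}(y))\in\phi(n_j)\,\zeta_0^\ell\,K^\times.
\]

The elements $\phi(n_j-n_1)$ have their $d$th powers in $K_d$ and lie in distinct cosets of $K_d^\times$. The absolute Galois group of $K_d$ therefore acts on them through distinct characters. It follows that the $\phi(n_j)$ are linearly independent over $K_d$. Moreover $[K(\zeta_0):K]=\varphi(r)$, so any $\varphi(r)$ consecutive powers of $\zeta_0$ are linearly independent over $K$. Since $\varphi(r)/r\geq\varphi(d)/d\geq1/2$, we obtain the required splitting by separating $\ell<\varphi(r)$ from $\ell\geq\varphi(r)$.
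\end{proof}

\subsection{Proof of Proposition \ref{prop:twisted}}

Let $0<\eta\leq\eta_0$, and let $D$ be an integer that is large in terms of $\eta$. Both are independent of $p$, and the $o(\cdot)$ terms may depend on them. Put $\cL=\log\log D$ and $Q=((2D)!)^2$. Let $\omega_D(n)$ be the number of primes $q\leq2D$ dividing $n$. For $n$ uniformly distributed modulo $Q$, this is a sum of independent indicator variables, with total mean $\cL+O(1)$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\#\{n\bmod Q:\ |\omega_D(n)-\cL|\geq\cL/4\}\ll Q/\cL.
\end{equation}

Our set of multipliers is
\[
\cD=\Big\{d\in(D,2D]:\ \sum_{q\mid d}\frac1q\leq\eta,\ \ \omega_D(d)\geq\tfrac34\cL\Big\}.
\]
We have $|\cD|\gg_\eta D$. To see this, let $w=\lceil4/\eta\rceil$. Over the integers $d\equiv1\pmod{w!}$ in $(D,2D]$, the mean of $\sum_{q\mid d}1/q$ is at most $1/w+O(w!\,\cL/D)\leq\eta/2$, so at least half of them satisfy the first condition. By Lemma \ref{lem:TK}, the second condition excludes only $O(D/\cL)$ integers.

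For $d\in\cD$, call the pair $(d,n)$ \emph{good} if $(d,n+a_i)=1$ and $\omega_D(n+a_i)\geq\frac34\cL$ for all $i$. Put $\theta_d=\prod_i\ol{f_i(d)}$. For a good pair with $n\in J$ we have
\begin{equation}\label{eq:dilate}
\prod_{i=1}^kf_i(n+a_i)=\theta_d\prod_{i=1}^kf_i(dn+da_i),
\end{equation}
and for every good pair we have
\begin{equation}\label{eq:rich}
\omega_D(dn+da_i)\geq\tfrac32\cL\qquad(1\leq i\leq k).
\end{equation}
Let $S_d$ be the part of $S$ coming from those $n$ for which $(d,n)$ is good. By \eqref{eq:cheb} and the definition of $\cD$, for large $p$ we have
\begin{equation}\label{eq:Sd}
S_d=S+O((\eta+\cL^{-1})p).
\end{equation}

We next arrange the terms of the sums $S_d$ into windows. For $y\in\Z$ let
\[
E(y)=\{(d,\ve u):d\in\cD,\ \ve u\in U_d(y)\},\qquad H=|E(y)|=\sum_{d\in\cD}d^{s-1}\gg_\eta D^s.
\]
Given $d$, $n\in J$ and $\ve u\in\{0,\dots,d-1\}^s$, there is exactly one $y$ with $n=n_{d,\ve u}(y)$. By \eqref{eq:basis} it satisfies $|y|\leq Y$ for some $Y\asymp Dp$. Hence \eqref{eq:dilate} gives
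\begin{equation}\label{eq:windows}
\sum_{d\in\cD}d^sS_d=\sum_{|y|\leq Y}\Sigma(y),
\end{equation}
where
\[
\Sigma(y)=\sum_{(d,\ve u)\in E(y)}\kappa_{d,\ve u}(y)\,\xi_{d,\ve u}(y)\prod_{i=1}^kf_i\big(y+(\ve u+d\ve v_i)\cdot\ve b\big).
\]
Here, writing $n=n_{d,\ve u}(y)$, we have put $\xi_{d,\ve u}(y)=e_p(cg^n)$. The coefficient $\kappa_{d,\ve u}(y)$ is $\theta_d$ if $n\in J$ and $(d,n)$ is good, and is $0$ otherwise.

By \eqref{eq:rich}, in every nonzero term of $\Sigma(y)$ the vectors $\ve u+d\ve v_i$ belong to
\[
V(y)=\{\ve w\in\Z^s:\ \|\ve w\|_\infty\leq CD,\ \ \omega_D(y+\ve w\cdot\ve b)\geq\tfrac32\cL\},
\]
where $C=2+2\max_i\|\ve v_i\|_\infty$. This set is usually much smaller than $E(y)$, because \eqref{eq:cheb} gives
\begin{equation}\label{eq:few}
\frac1Q\sum_{0\leq y<Q}|V(y)|\ll\frac{D^s}{\cL}\ll_\eta\frac H{\cL}.
\end{equation}

Now fix $0\leq y_0<Q$, and consider $y=y_0+Qt$ with $|y|\leq Y$. Since $D$ is large, $t$ runs over fewer than $N$ integers. The sets $E=E(y)$ and $V=V(y)$ do not depend on $t$, and they are the same for most $p$. We have
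\begin{equation}\label{eq:nt}
n_{d,\ve u}(y)=n_{d,\ve u}(y_0)+(Q/d)t.
\end{equation}
Every prime $q\leq2D$ divides $Q/d$, so goodness does not depend on $t$ either. Each condition $n_{d,\ve u}(y)\in J$ defines an interval of values of $t$. We may therefore split the range of $t$ into at most $2H+1$ intervals $T$, on each of which all the coefficients $\kappa_{d,\ve u}(y)$ are constant.

Applying Lemma \ref{lem:radicals} to $y_0$ and each $d\in\cD$, we split $E$ into two parts. Let $E'$ be either of them. We claim that the vector $\xi(y)=(\xi_{d,\ve u}(y))_{(d,\ve u)\in E'}$ is equidistributed in the torus $(S^1)^{E'}$. Indeed, let $(m_{d,\ve u})$ be a fixed nonzero vector in $\Z^{E'}$. By \eqref{eq:nt},
\[
\prod_{(d,\ve u)\in E'}\xi_{d,\ve u}(y)^{m_{d,\ve u}}=e_p\Big(\sum_{d\in\cD}\gamma_d\,(g^t)^{Q/d}\Big),\qquad \gamma_d=c\sum_{\ve u:\,(d,\ve u)\in E'}m_{d,\ve u}\,g^{n_{d,\ve u}(y_0)}.
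\]
By Lemma \ref{lem:radicals}, some $\gamma_d$ is nonzero in $\mathbb K$, and hence in $\F_p$ for most $p$. The exponents $Q/d$ are distinct and positive. So Lemma \ref{lem:weil} shows that the sum of this expression over $t\in T$ is $O(Q\sqrt p\log p)$. Approximating by Fej\'er means, we deduce that
\begin{equation}\label{eq:equi}
\sum_{t\in T}\Psi(\xi(y_0+Qt))=|T|\int\Psi+o(p),
\end{equation}
uniformly in $T$ and in functions $\Psi$ on the torus whose Lipschitz norm is bounded in terms of $D$. The integral is taken with respect to Haar probability measure.

We apply this to the function
\[
\Psi(\xi)=\sup_{z_1,\dots,z_k:V\to S^1}\Bigg|\sum_{\substack{(d,\ve u)\in E'\\ \kappa_{d,\ve u}\neq0}}\kappa_{d,\ve u}\,\xi_{d,\ve u}\prod_{i=1}^kz_i(\ve u+d\ve v_i)\Bigg|,
\]
where the $\kappa_{d,\ve u}$ are the coefficients belonging to $T$. The choice $z_i(\ve w)=f_i(y+\ve w\cdot\ve b)$ shows that $\Psi(\xi(y))$ bounds the contribution of $E'$ to $\Sigma(y)$.

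To estimate $\int\Psi$, restrict the values of the $z_i$ to the $\lceil1/\eta\rceil$th roots of unity. This changes the supremum by $O(\eta H)$ and leaves $R=\lceil1/\eta\rceil^{k|V|}$ choices. For each choice, the sum has at most $H$ independent terms of mean zero and modulus one. Hoeffding's inequality and the union bound show that the expected maximum is $O(\sqrt{H\log(2R)})$. Thus
\[
\int\Psi\ll\eta H+\sqrt{H(1+|V|/\eta)}.
\]

Sum \eqref{eq:equi} over the intervals $T$, the two parts $E'$ and the residues $y_0$. By the Cauchy--Schwarz inequality and \eqref{eq:few}, we obtain
\[
\sum_{|y|\leq Y}|\Sigma(y)|\ll YH\big(\eta+O_\eta(\cL^{-1/2})\big)+o(p).
\]
Since $\sum_{d\in\cD}d^s\geq DH$ and $Y\ll Dp$, it follows from \eqref{eq:Sd} and \eqref{eq:windows} that
\[
\eps_0\leq|S|/p\ll\eta+O_\eta(\cL^{-1/2})+o(1).
\]
Taking first $\eta$ small and then $D$ large gives a contradiction. \qed

\section{Characters that are biased on small primes}\label{sec:biased}

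Throughout this section $h\in\cM$, and $L$ exceeds a sufficiently large absolute constant. All estimates are uniform in $h$.

\begin{definition}[Blocks]
A \emph{block of level $L$} is the set $I$ of primes in an interval $(t/(1+1/L),t]$, where $t=t_I$ is an integer power of $1+1/L$ with $L<\log\log t\leq2L$. We write $\cI(L)$ for the set of these blocks, and we define
\[
Q_I(\chi)=\frac1{|I|}\sum_{q\in I}h(q)\ol\chi(q),\qquad \cE(L,\alpha)=\{\chi:\ |Q_I(\chi)|>t_I^{-\alpha}\text{ for some }I\in\cI(L)\}.
\]
\end{definition}

The prime number theorem gives $|I|\asymp t_I/(L\log t_I)$, so $|I|\geq t_I/(\log t_I)^2$. Our aim is to show that, apart from its large values, $\wh h$ has little mass on the biased characters.

\begin{proposition}[Mass of the biased characters]\label{prop:biased}
There exists $\delta=\delta(L)>0$ such that, for $p$ sufficiently large in terms of $L$,
\[
\sum_{\substack{\chi\in\cE(L,1/20)\\ |\wh h(\chi)|<\delta}}|\wh h(\chi)|^2\ll\frac1L.
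\]
\end{proposition}

The proof follows the iteration of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, which was adapted to Dirichlet characters by Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}. We give the details because we need a version valid for every prime modulus.

\subsection{Factorization and moments}

For a block $I$ with $t_I\leq N$, define functions on $\F_p^\times$ by
\[
r_I(x)=t_I\,h(x)1_{x\leq N/t_I},\qquad h_I(x)=\frac1{|I|}\sum_{q\in I}h(q)\,r_I(q^{-1}x).
\]
Thus $\wh{h_I}=Q_I\wh{r_I}$.

\begin{lemma}[Factorization]\label{lem:factor}
Suppose that $\exp(e^{2L})\leq N$. There are weights $w_I\geq0$ with sum $1$ such that
\[
\Big\|h-\sum_{I\in\cI(L)}w_Ih_I\Big\|^2\ll\frac1L.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the union of the blocks, let $A=\sum_I|I|/t_I$, and put $w_I=|I|/(At_I)$. By Mertens' theorem, both $A$ and $\sum_{q\in\mathcal P}1/q$ are $L+O(1)$. If $q\in I$ and $m\leq N/t_I$ then $qm\leq N$, and so
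\[
\sum_Iw_Ih_I(x)=\frac1A\sum_I\sum_{\substack{x=qm\\ q\in I,\ m\leq N/t_I}}h(q)h(m).
\]
The condition on $m$ is automatic when $x\leq N/(1+1/L)$, and $h(q)h(m)=h(x)$ unless $q^2\mid x$. The difference from $h(x)$ is therefore
\[
\ll\Big|1-\frac{\omega_{\mathcal P}(x)}A\Big|+1_{x>N/(1+1/L)}+\frac{\#\{q:q^2\mid x\}}A.
\]
Each term has mean square $O(1/L)$, the first by Lemma \ref{lem:TK}.
\end{proof}

\begin{lemma}[Moment bound]\label{lem:moment}
Let $I$ be a block, write $s=t_I$, and let $s\leq t\leq N$. Let
\[
R(\chi)=\frac tN\sum_{m\leq N/t}c_m\ol\chi(m),\qquad|c_m|\leq1.
\]
Then for every $\alpha>0$ we have
\[
\sum_{\chi:\ |Q_I(\chi)|>s^{-\alpha}}|R(\chi)|^2\leq s\,t^{2\alpha+3\log\log t/\log s}.
\]
\end{lemma}

\begin{proof}
Choose $\ell\geq1$ with $s^\ell\leq t<s^{\ell+1}$. Let $u$ and $u'$ each be a product of $\ell$ primes, all chosen independently and uniformly from $I$. For $m,m'\leq N/t$, the congruence $um\equiv u'm'\pmod p$ is an equality. It forces $u'/(u,u')$ to divide $m$, and $m$ determines $m'$. By orthogonality and the bound $u'\geq(s/2)^\ell$,
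\[
\sum_\chi|Q_I(\chi)|^{2\ell}|R(\chi)|^2\leq t\,\E\frac{(u,u')}{u'}\leq2^\ell s\,\E(u,u').
\]
For fixed $u$, the mean of $(u,q)$ over $q\in I$ is at most $1+\ell s/|I|\leq2(\log t)^2$. Hence $\E(u,u')\leq(2(\log t)^2)^\ell$, and the last display is at most $s(\log t)^{3\ell}$. The lemma follows on multiplying by $s^{2\ell\alpha}\leq t^{2\alpha}$ and using $\ell\leq\log t/\log s$.
\end{proof}

\subsection{Sparse sets of characters}

We need the fact that $h$ can resemble only boundedly many characters. This is a form of the repulsion principle in \cite{BGS}.

\begin{lemma}\label{lem:repulsion}
Let $B\geq1$, and let $p$ be large in terms of $B$. There are $O_B(1)$ characters $\chi$ modulo $p$ for which some $\tau_\chi\in[-B,B]$ satisfies
\[
\sum_{q<p}\frac{1-\re h(q)\ol\chi(q)q^{-i\tau_\chi}}q\leq B.
\]
\end{lemma}

\begin{proof}
Consider the disjoint ranges $(z,z^2]$, where $z=p^{1/\ell}$, $\ell=2^j$ and $7\leq j\leq7+\lceil10B\rceil$. For each character in question, one of these ranges contributes at most $1/10$ to the sum. Since $\sum_{z<q\leq z^2}1/q=\log2+o(1)$, for that range we have
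\begin{equation}\label{eq:largeprime}
\Big|\sum_{z<q\leq z^2}h(q)\ol\chi(q)q^{-1-i\tau_\chi}\Big|\geq\frac12.
\end{equation}

Fix $j$, and let $\cE$ be any set of at most $p^{1/4}$ characters satisfying \eqref{eq:largeprime}. The $\ell$th power of the sum in \eqref{eq:largeprime} has the form $\sum_{p<n\leq p^2}c_n\ol\chi(n)n^{-1-i\tau_\chi}$, where $|c_n|\leq\ell!$ and $c_n$ is supported on $z$-rough integers. Split it into $O(\log p)$ dyadic pieces. By Lemma \ref{lem:HM}(2), each piece has norm $O(\ell!/\log z)$ in $\ell^2(\cE)$. Hence $2^{-\ell}|\cE|^{1/2}\ll\ell\cdot\ell!$. As $p$ is large, only $O_B(1)$ characters satisfy \eqref{eq:largeprime}.
\end{proof}

\begin{lemma}\label{lem:sparse}
For every $0<\kappa\leq1/100$ there exists $\delta>0$ such that the following holds for $p$ large in terms of $\kappa$. If $\cE$ is a set of at most $p^{1/4}$ characters, then
\[
\sum_{\chi\in\cE,\ |\wh h(\chi)|<\delta}|\wh h(\chi)|^2\ll\kappa.
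\]
\end{lemma}

\begin{proof}
Let $z=p^\kappa$, and write each $x\leq N$ as $x=mn$, where $m$ is $z$-smooth and $n$ is $z$-rough. The mean of $\log m$ is $O(\log z)$, so $m>p^{1/10}$ for $O(\kappa N)$ values of $x$. By Lemma \ref{lem:HM}(2), the number of $x$ with $m\leq p^{\kappa^2}$ is
\[
\ll\sum_{m\leq p^{\kappa^2}}\frac N{m\log z}\ll\kappa N.
\]

Let $M$ run over the powers of $1+\kappa$ in $[p^{\kappa^2},p^{1/9}]$. Let $h'$ be the restriction of $h$ to those $x$ for which $M/(1+\kappa)<m\leq M$ and $n\leq N/M$ for some $M$. Apart from the integers counted above, this omits only integers $x>N/(1+\kappa)$. Thus $\|h-h'\|^2\ll\kappa$. Moreover $\wh{h'}=\sum_MA_MB_M$, where
\[
A_M(\chi)=\frac1M\sum_{\substack{M/(1+\kappa)<m\leq M\\ m\ z\text{-smooth}}}h(m)\ol\chi(m),\qquad B_M(\chi)=\frac MN\sum_{\substack{n\leq N/M\\ n\ z\text{-rough}}}h(n)\ol\chi(n).
\]

Let $\cX_0$ be the set of $\chi$ such that $|A_M(\chi)|>\kappa^3$ for some $M$. For $\chi\in\cX_0$, apply Lemma \ref{lem:halasz} to the restriction of $h\ol\chi$ to $z$-smooth numbers, with $X=M$ or $X=M/(1+\kappa)$. The primes in $(p^{\kappa^2}/2,p)$ have reciprocal sum $O_\kappa(1)$, so $\chi$ satisfies the condition of Lemma \ref{lem:repulsion} with $B=O_\kappa(1)$. Hence $|\cX_0|\ll_\kappa1$.

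By Lemma \ref{lem:HM}(2), each $B_M$ has norm $O(1/\log z)$ in $\ell^2(\cE)$. There are $O(\kappa^{-1}\log p)$ values of $M$, so
\[
\|\wh{h'}\|_{\ell^2(\cE\setminus\cX_0)}\ll\frac{\log p}\kappa\cdot\frac{\kappa^3}{\log z}=\kappa.
\]
The sum in the lemma is therefore $O(\kappa)+|\cX_0|\delta^2$, and it remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:biased}}

Put
\[
L_j=3^{j-1}L,\qquad\alpha_j=\frac1{10}-\frac1{20j},\qquad\cE_j=\cE(L_j,\alpha_j),
\]
and let $J$ be the largest index with $L_J\leq\frac14\log\log p$. Then
\begin{equation}\label{eq:ladder}
\cE(L,1/20)=\cE_1\subset\cE_J\cup\bigcup_{j=2}^J(\cE_{j-1}\setminus\cE_j).
\end{equation}

A block $I$ of level $L_J$ satisfies $(\log p)^{1/12}\leq\log t_I\leq(\log p)^{1/2}$. Apply Lemma \ref{lem:moment} to each of these blocks with $t=N$ and $R=1$. This gives $|\cE_J|\leq p^{1/5+o(1)}\leq p^{1/4}$. By Lemma \ref{lem:sparse} with $\kappa=1/L$, the contribution of $\cE_J$ is $O(1/L)$ for a suitable $\delta$.

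Now let $2\leq j\leq J$ and $I\in\cI(L_j)$. Write $t=t_I$ and $L'=L_{j-1}$, so that $3L'<\log\log t\leq6L'$. The endpoint $s$ of a block of level $L'$ satisfies
\[
\log s>e^{L'},\qquad s\leq\exp(e^{2L'})\leq t^{e^{-L'}},
\]
and there are at most $t^{e^{-L'}}$ such blocks. Applying Lemma \ref{lem:moment} to each of them with $R=\wh{r_I}$, we find
\[
\sum_{\chi\in\cE_{j-1}}|\wh{r_I}(\chi)|^2\leq t^{2\alpha_{j-1}+(18L'+2)e^{-L'}}\leq t^{2\alpha_{j-1}+1/(20j^2)}.
\]
Outside $\cE_j$ we have $|Q_I|\leq t^{-\alpha_j}$, and $2\alpha_j-2\alpha_{j-1}\geq1/(10j^2)$. Therefore
\[
\sum_{\chi\in\cE_{j-1}\setminus\cE_j}|\wh{h_I}(\chi)|^2\leq t^{-1/(20j^2)}\leq\frac1{L_j}.
\]
By Lemma \ref{lem:factor} at level $L_j$ and the triangle inequality, the sum of $|\wh h(\chi)|^2$ over $\cE_{j-1}\setminus\cE_j$ is $O(1/L_j)$. Since $\sum_j1/L_j\ll1/L$, the proposition follows from \eqref{eq:ladder}. \qed

\section{Correlations with discrete logarithms}\label{sec:deduction}

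We combine Theorem \ref{thm:twisted} with Proposition \ref{prop:biased} in Sections \ref{sec:completion} and \ref{sec:mainproof}. The corollaries are proved in Section \ref{sec:cors}.

\subsection{A bilinear estimate}\label{sec:completion}

Let $\mathcal F_k$ be the set of functions $\Phi$ on $\F_p^\times$ given by $\Phi(g^n)=F(n)$ with $F$ as in \eqref{eq:F}. Since the shifts are arbitrary, this set is closed under the dilations $\Phi(x)\mapsto\Phi(bx)$ with $b\in\F_p^\times$. It is also closed under complex conjugation, and the product of two of its elements lies in $\mathcal F_{2k}$.

\begin{proposition}[Bilinear estimate]\label{prop:bilinear}
Fix $k,t,B\geq1$. Let $\Phi\in\mathcal F_k$, and let $r$ be a function on $\F_p^\times$ with $|r(x)|\leq t\,1_{x\leq N/t}$. Let $G(\chi)=\sum_{b\in\F_p^\times}c_b\ol\chi(b)$, where $\sum_b|c_b|\leq B$. Then
\[
\Big|\sum_\chi G(\chi)\,\wh r(\chi)\,\ol{\wh\Phi(\chi)}\Big|\leq\max_\chi|G(\chi)|+o_{k,t,B}(1).
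\]
\end{proposition}

Parseval's identity alone would lose a factor of $t^{1/2}$ here.

\begin{proof}
The sum equals $\langle r,\Phi'\rangle$, where $\Phi'(x)=\sum_b\ol{c_b}\,\Phi(bx)$ has Fourier coefficients $\ol G\,\wh\Phi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\langle r,\Phi'\rangle|^2\leq t\,\E_x1_{x\leq N/t}|\Phi'(x)|^2.
\end{equation}
Theorem \ref{thm:twisted} shows that $\E_x\Theta(x)e_p(cx)=o(1)$, uniformly for $\Theta\in\mathcal F_{2k}$ and $p\nmid c$. Approximating the indicator function of $[0,1/t]$ in $L^1(\mathbb R/\Z)$ by its Fej\'er means, we deduce that
\[
t\,\E_x1_{x\leq N/t}\Theta(x)=\E_x\Theta(x)+o(1).
\]
The function $|\Phi'|^2$ is a linear combination of elements of $\mathcal F_{2k}$, and the absolute values of its coefficients sum to at most $B^2$. The right-hand side of \eqref{eq:CS} is therefore $\|\Phi'\|^2+o(1)$. Finally, $\|\Phi'\|\leq\max_\chi|G(\chi)|$ by Parseval's identity.
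\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Let $L$ be an integer that is large in terms of $\eps$. Take $\delta$ from Proposition \ref{prop:biased}; decreasing it if necessary, we may assume that $\delta\leq\eps$. Let $\cX=\{\chi:|\wh h(\chi)|\geq\delta\}$, so that $|\cX|\leq\delta^{-2}$. Define $\Phi\in\mathcal F_k$ by $\Phi(g^n)=\ol{F(n)}$. By Parseval's identity, the difference in Theorem \ref{thm:main} is $\sum_{\chi\notin\cX}\wh h(\chi)\ol{\wh\Phi(\chi)}$.

To separate the biased characters from the others, we use the weight
\[
W(\chi)=\prod_{I\in\cI(L)}(1-|Q_I(\chi)|^2)^L\in[0,1].
\]
Since $v(1-v)^L\leq1/L$ for $0\leq v\leq1$, we have
\begin{equation}\label{eq:QW}
|Q_I(\chi)|\,W(\chi)\leq L^{-1/2}\qquad(I\in\cI(L)).
\end{equation}
On the other hand, for $\chi\notin\cE(L,1/20)$ we have
\begin{equation}\label{eq:1W}
1-W(\chi)\leq L\sum_{I\in\cI(L)}t_I^{-1/10}\ll L^2\exp(-e^L/10)\ll\frac1L.
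\end{equation}
Write
\[
\sum_{\chi\notin\cX}\wh h\,\ol{\wh\Phi}=\sum_\chi W\wh h\,\ol{\wh\Phi}-\sum_{\chi\in\cX}W\wh h\,\ol{\wh\Phi}+\sum_{\chi\notin\cX}(1-W)\wh h\,\ol{\wh\Phi}=:S_1-S_2+S_3.
\]

In $S_1$ and $S_2$, Lemma \ref{lem:factor} allows us to replace $\wh h$ by $\sum_Iw_IQ_I\wh{r_I}$ with an error $O(L^{-1/2})$. For $S_1$ we then apply Proposition \ref{prop:bilinear} to each $I$, with $t=t_I$, $r=r_I$, $G=Q_IW$ and $B=2^{L|\cI(L)|}$. Together with \eqref{eq:QW}, this gives
\[
S_1\ll L^{-1/2}+o_{k,L}(1).
\]

For $S_2$, Lemma \ref{lem:HM}(1) gives $\sum_{\chi\in\cX}|\wh{r_I}(\chi)|^2\ll1$ when $p$ is large. Hence $S_2\ll L^{-1/2}$ by \eqref{eq:QW} and the Cauchy--Schwarz inequality.

For $S_3$, we use Proposition \ref{prop:biased} on $\cE(L,1/20)$ and \eqref{eq:1W} on its complement. We obtain
\[
|S_3|^2\leq\sum_{\chi\notin\cX}(1-W(\chi))^2|\wh h(\chi)|^2\ll\frac1L.
\]

The total is $O(L^{-1/2})+o_{k,L}(1)$ with an absolute implied constant. This is at most $\eps$ when $p$ is sufficiently large. \qed

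\subsection{Proofs of the corollaries}\label{sec:cors}

Note that $\chi(g)^n=e(jn/N)$ for some integer $j$, and that $N\mid j$ only for the principal character.

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
By Davenport's theorem \cite[Chapter 13]{IK}, we have $\sum_{n\leq N}f(n)e(\alpha n)=o(N)$ uniformly in $\alpha$ for $f=\mu$, and hence also for $f=\lambda$. The main term in Theorem \ref{thm:main} is therefore $o(\delta^{-2})$. Since $\eps$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Let $f$ and $h$ be the indicator functions of the $p^{1/u}$-smooth and the $p^{1/v}$-smooth numbers. Their means on $[1,N]$ tend to $\rho(u)$ and $\rho(v)$. By Theorem \ref{thm:main}, it suffices to show that
\begin{equation}\label{eq:smoothexp}
\sum_{n\leq N}(f(n)-\rho(u))e(\alpha n)=o(N)
\end{equation}
uniformly in $\alpha$, since the nonprincipal characters then contribute $o(1)$.

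Fix $R\geq2$, and choose coprime $a,b$ with $1\leq b\leq N/R$ and $|\alpha-a/b|\leq R/(bN)$. If $b\geq R$, the theorem of Montgomery and Vaughan \cite{MV} bounds the exponential sum of any function in $\cM$ by $O(N/\log N+NR^{-1/2}(\log R)^{3/2})$. We apply this to $f$ and to the constant function $1$.

If $b<R$, we use the classical equidistribution of smooth numbers to a fixed modulus (see \cite{FT}). It gives
\[
\sum_{\substack{n\leq X\\ n\equiv m\ (\mathrm{mod}\ b)}}(f(n)-\rho(u))=o(N)
\]
uniformly for $X\leq N$ and all $m$; the nonreduced classes are handled by dividing out $(m,b)$. Partial summation then shows that the sum in \eqref{eq:smoothexp} is $o(N)$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We may assume that $X$ is large in terms of $k$ and $\eps$. Apply Theorem \ref{thm:main} with $\eps/2$ in place of $\eps$. If the principal character is absent from the main term, including it costs at most $\delta\leq\eps/2$. So the conclusion holds unless some nonprincipal character $\chi_p$ modulo $p$ satisfies $|\wh h(\chi_p)|\geq\delta$.

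Suppose that this happens for $R$ primes $p\in(X,2X]$. For two such primes $p\neq p'$, the character $\chi_p\ol{\chi_{p'}}$ is primitive modulo $pp'$. Burgess's bound \cite[Chapter 12]{IK} gives
\[
\sum_{x<\min(p,p')}\chi_p(x)\ol{\chi_{p'}(x)}\ll X^{1/2}(pp')^{3/16+o(1)}\ll X^{9/10}.
\]
Apply \eqref{eq:bessel} to $h$ and the vectors $\chi_p1_{[1,p)}$ in $\ell^2([1,2X])$. This yields
\[
R\delta^2X^2\ll X(X+RX^{9/10}),
\]
and hence $R\ll\delta^{-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} A. Balog, A. Granville and K. Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'e. 37 (2013), 3--30.

\bibitem{BCFS} W. D. Banks, A. Conflitti, J. B. Friedlander and I. E. Shparlinski, \emph{Exponential sums over Mersenne numbers}, Compos. Math. 140 (2004), 15--30.

\bibitem{BFGS} W. D. Banks, J. B. Friedlander, M. Z. Garaev and I. E. Shparlinski, \emph{Character sums with exponential functions over smooth numbers}, Indag. Math. (N.S.) 17 (2006), 157--168.

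\bibitem{BSZ} J. Bourgain, P. Sarnak and T. Ziegler, \emph{Disjointness of Moebius from horocycle flows}, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, 2013, 67--83.

\bibitem{Chowla} S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth Problem}, Gordon and Breach, 1965.

\bibitem{Cobeli} C. Cobeli, \emph{On the discrete logarithm problem}, arXiv:0811.4182.

\bibitem{CZ} C. Cobeli and A. Zaharescu, \emph{An exponential congruence with solutions in primitive roots}, Rev. Roumaine Math. Pures Appl. 44 (1999), 15--22.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Some remarks on number theory}, Riveon Lematematika 9 (1955), 45--48.

\bibitem{FT} \'E. Fouvry and G. Tenenbaum, \emph{Entiers sans grand facteur premier en progressions arithm\'etiques}, Proc. London Math. Soc. (3) 63 (1991), 449--494.

\bibitem{HR} H. A. Helfgott and M. Radziwi{\l}{\l}, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

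\bibitem{HM} J. Holden and P. Moree, \emph{New conjectures and results for small cycles of the discrete logarithm}, arXiv:math/0305305.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Katai} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.

\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, Proc. Lond. Math. Soc. (3) 127 (2023), 366--446.

\bibitem{Kneser} M. Kneser, \emph{Lineare Abh\"angigkeit von Wurzeln}, Acta Arith. 26 (1975), 307--308.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) 183 (2016), 1015--1056.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. 43 (1977), 69--82.

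\bibitem{OpenAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Pilatte} C. Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.

\bibitem{Schinzel} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. 32 (1977), 245--274.

\bibitem{Schmidt} W. M. Schmidt, \emph{Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Odd order cases of the logarithmically averaged Chowla conjecture}, J. Th\'eor. Nombres Bordeaux 30 (2018), 997--1015.

\bibitem{Tenenbaum} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

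\bibitem{TW} J. Ter\"av\"ainen and A. Walker, \emph{On a Bohr set analogue of Chowla's conjecture}, arXiv:2303.12574.

\bibitem{Walsh} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439.

\bibitem{Shifted} \emph{Two-point Chowla and multiplicative functions at shifted primes}, preprint, arXiv:2612.15815.

\end{thebibliography}

\end{document}
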